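# Deducibility in Non-Associative Substructural Logics with Weakening is Hyper-Ackermannian-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of deducibility in the full non-associative Lambek calculus with weakening, both without exchange ($\mathbf{FNL_w}$) and with it ($\mathbf{FNL_{ew}}$). Blok and van Alten (2005) proved these problems decidable, using a well-quasi-order on trees of order type at least $\varepsilon_0$. Following Tanaka's treatment of $\mathbf{FL_{ew}}$, we read deducibility as reachability in a lossy alternating machine. We show that both problems are complete for HAck, the level $\mathbf F_{\omega^\omega}$ of the fast-growing hierarchy. Disjunction and any one of product and the two implications already suffice for hardness. This completes the complexity classification of deducibility for all combinations of associativity, exchange, contraction and weakening.

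## 1 Introduction

The basic substructural logics arise from the full non-associative Lambek calculus $\mathbf{FNL}$ [8, 11] by adding any selection of associativity, exchange, contraction and weakening. Most of them lack a deduction theorem. Their *deducibility problem*, which asks whether a sequent follows from finitely many hypotheses, can therefore be much harder than provability.

The associative cases are understood. Deducibility is undecidable in $\mathbf{FL}$, $\mathbf{FL_e}$ and $\mathbf{FL_c}$ [2, 7, 15], and Ackermann-complete in $\mathbf{FL_{ec}}$ [14, 23]. Tanaka [22] proved it Tower-complete in $\mathbf{FL_{ew}}$, and Greati and Ramanayake [12] proved it HAck-complete in $\mathbf{FL_w}$. The recent survey of extensions of these logics in [9] keeps associativity throughout. Without associativity and weakening, Chvalovský [6] showed undecidability, even in the presence of exchange and contraction. Contraction and weakening together give intuitionistic logic.

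### Main contribution

Two logics remain: $\mathbf{FNL_w}$ and $\mathbf{FNL_{ew}}$. Their deducibility problems are decidable by the finite embeddability property [1]. To our knowledge, neither an explicit upper bound nor a non-elementary lower bound has been published. The decidability proof uses the embedding order on binary trees, whose maximal order type is at least $\varepsilon_0$ (see [16]). This raises two questions.

> - *Does deducibility stay primitive recursive when associativity is removed from $\mathbf{FL_{ew}}$?*
> - *Is it as hard as the order type of trees suggests?*

Both answers are negative: the two problems are HAck-complete (Corollary 16). Removing associativity thus raises $\mathbf{FL_{ew}}$ from Tower to HAck, but leaves the complexity of $\mathbf{FL_w}$ unchanged.

### Proof overview

Our starting point is the correspondence used by Tanaka [22], who builds on [14, 15]. Hypotheses are reusable instructions of an alternating branching machine over subformulas, and weakening is loss of data. Without associativity, the machine stores a tree instead of a vector.

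The main new step is in the upper bound. We assign to each tree a *type*, drawn from a finite set. Any sibling along a branch can be replaced by a fixed number of arbitrary siblings of the same type (Theorem 9). Hence the inner structure of frequent siblings is irrelevant, and the relevant ordinal drops to $\omega^{\omega^\omega}$. We extract a bound by decomposing residual sets, as Schmitz and Schnoebelen [19] do for words. The underlying intuition, that a subtree meets its context only through lattice combinations of subformulas, comes from the interpolation lemma of Buszkowski and Farulewski [4].

For the lower bound we simulate lossy channels. We take from [6] the use of disjunction to synchronize distant parts of a tree. To dispense with the product we use negation relative to a fresh variable, as Tanaka does for BCK-logic, following Laurent [13].

### Organization of this paper

Section 2 defines the logics and Section 3 the machine. Section 4 collects the complexity results we cite. Sections 5 and 6 prove membership and hardness, and Section 7 concludes. Appendix A proves the correctness of the machine.

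## 2 Non-associative substructural logics

### 2.1 Sequent calculi

Formulas are built from variables, $1$ and $\bot$ by $\wedge,\vee,\cdot,\backslash,/$. Structures are built from formulas by a non-associative operation $\circ$ with unit $\varepsilon$. A *context* $C$ is a structure with one hole $\square$. The calculus $\mathbf{FNL_w}$ has the following rules, and the mirror images for $/$ of the rules for $\backslash$.

$$A\Rightarrow A\qquad \varepsilon\Rightarrow 1\qquad C[\bot]\Rightarrow H\qquad \frac{\Gamma\Rightarrow A\quad C[A]\Rightarrow H}{C[\Gamma]\Rightarrow H}\qquad \frac{C[\varepsilon]\Rightarrow H}{C[\Gamma]\Rightarrow H}$$

$$\frac{C[A\circ B]\Rightarrow H}{C[A\cdot B]\Rightarrow H}\qquad \frac{\Gamma\Rightarrow A\quad \Delta\Rightarrow B}{\Gamma\circ\Delta\Rightarrow A\cdot B}\qquad \frac{\Gamma\Rightarrow A\quad C[B]\Rightarrow H}{C[\Gamma\circ (A\backslash B)]\Rightarrow H}\qquad \frac{A\circ\Gamma\Rightarrow B}{\Gamma\Rightarrow A\backslash B}$$

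$$\frac{C[A_i]\Rightarrow H}{C[A_1\wedge A_2]\Rightarrow H}\qquad \frac{\Gamma\Rightarrow A\quad\Gamma\Rightarrow B}{\Gamma\Rightarrow A\wedge B}\qquad \frac{C[A]\Rightarrow H\quad C[B]\Rightarrow H}{C[A\vee B]\Rightarrow H}\qquad \frac{\Gamma\Rightarrow A_i}{\Gamma\Rightarrow A_1\vee A_2}$$

$\mathbf{FNL_{ew}}$ also has exchange, which infers $C[\Gamma\circ\Delta]\Rightarrow H$ from $C[\Delta\circ\Gamma]\Rightarrow H$. Below, $\mathbf L$ is either calculus.

**Problem (Deducibility in $\mathbf L$).**
*Instance:* a finite set $\Phi$ of sequents between formulas, and a sequent $A\Rightarrow B$.
*Question:* is $A\Rightarrow B$ provable in $\mathbf L$ with the members of $\Phi$ as extra initial sequents?

If so, we write $\Phi\vdash A\Rightarrow B$. A *fragment* restricts the connectives allowed in instances. Since $A\Rightarrow B$ is interderivable with $\varepsilon\Rightarrow A\backslash B$, formulas may replace sequents in any fragment with an implication.

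### 2.2 Algebras of closed sets

An *$\mathbf{FNL_w}$-algebra* is a lattice with bottom $\bot$ and top $1$, together with operations satisfying $1\cdot x=x\cdot1=x$ and

$$x\cdot y\le z\iff y\le x\backslash z\iff x\le z/y.$$

It is an *$\mathbf{FNL_{ew}}$-algebra* if $\cdot$ is commutative. In these algebras $x\cdot y\le x\wedge y$, and $\cdot$ preserves finite joins in each argument. A valuation $v$ satisfies $A\Rightarrow B$ if $v(A)\le v(B)$.

**Theorem 1** (cf. [11]). *$\Phi\vdash A\Rightarrow B$ in $\mathbf L$ if and only if every valuation in an $\mathbf L$-algebra that satisfies $\Phi$ satisfies $A\Rightarrow B$.*

We build models by the standard construction of [1, 10]. Let $(M,\circ)$ be a groupoid and $e\in M$. A context over $M$ is a possibly empty composition of maps $x\circ\square$ and $\square\circ x$. Let $\mathcal U$ be a family of subsets of $M$ such that, for all $U\in\mathcal U$, contexts $C$ and $x,y\in M$:

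- **(W)** if $C[x]\in U$, then $C[x\circ y]\in U$ and $C[y\circ x]\in U$;
- **(I)** if $C[e\circ x]\in U$ or $C[x\circ e]\in U$, then $C[x]\in U$.

A set is *closed* if it is an intersection of sets of the form $\{x\mid C[x]\in U\}$. Let $\mathrm{cl}\,P$ be the least closed superset of $P$.

**Lemma 2.** *The closed sets, ordered by inclusion, form an $\mathbf{FNL_w}$-algebra with*

$$P\cdot R=\mathrm{cl}(P\circ R),\qquad P\backslash R=\{z\mid P\circ z\subseteq R\},\qquad R/P=\{z\mid z\circ P\subseteq R\}.$$

*For arbitrary $P,R$ we have $\mathrm{cl}\,P\cdot\mathrm{cl}\,R=\mathrm{cl}(P\circ R)$, and for closed $R$ we have $(\mathrm{cl}\,P)\backslash R=P\backslash R$. The algebra is commutative if $C[x\circ y]\in U$ always implies $C[y\circ x]\in U$.*

*Proof.* If $R$ is closed, so are $P\backslash R$ and $R/P$, because $C[x\circ\square]$ and $C[\square\circ x]$ are contexts. Applying this to $\mathrm{cl}(P\circ R)$, once on each side, gives $\mathrm{cl}\,P\circ\mathrm{cl}\,R\subseteq\mathrm{cl}(P\circ R)$. The two identities and residuation follow. For closed $P$, (W) gives $P\circ M\subseteq P$, and (I) gives $P\subseteq\mathrm{cl}(P\circ e)$. The same holds on the left, so $M$ is the unit. The last claim is immediate. ∎

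## 3 Alternating lossy tree rewriting

Fix an instance of deducibility in $\mathbf L$. Let $\mathcal F$ consist of $1$ and all subformulas of the instance. A *tree* is a non-empty term built by $\circ$ from leaves in $\mathcal F$. Its size $|T|$ is its number of leaves.

A *move* $\Gamma\leadsto\Gamma_1,\dots,\Gamma_r$ has $r\le2$ successors. There are three kinds, and all formulas displayed must lie in $\mathcal F$.

**Local moves.**
- $A\leadsto B$ for each $(A\Rightarrow B)\in\Phi$, and a move from $\bot$ with no successor.
- $A_1\wedge A_2\leadsto A_i$, $\quad A_i\leadsto A_1\vee A_2$, $\quad A_1\vee A_2\leadsto A_1,A_2$.
- $A\cdot B\leadsto A\circ B$, $\quad A\circ B\leadsto A\cdot B$, $\quad A\circ(A\backslash B)\leadsto B$, $\quad (B/A)\circ A\leadsto B$.

**Structural moves**, for arbitrary trees $\Gamma,\Delta$.
- Loss: $\Gamma\circ\Delta\leadsto\Gamma$ and $\Gamma\circ\Delta\leadsto\Delta$.
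- Padding: $\Gamma\leadsto1\circ\Gamma$ and $\Gamma\leadsto\Gamma\circ1$.
- Exchange, for $\mathbf{FNL_{ew}}$ only: $\Gamma\circ\Delta\leadsto\Delta\circ\Gamma$.

**Calls**, which have side premises.
- $\Gamma\leadsto A\wedge B$, provided $\Gamma\triangleright\{A\}$ and $\Gamma\triangleright\{B\}$.
- $\Gamma\leadsto A\backslash B$, provided $A\circ\Gamma\triangleright\{B\}$.
- $\Gamma\leadsto B/A$, provided $\Gamma\circ A\triangleright\{B\}$.

The relation $T\triangleright S$, for trees $T$ and sets $S\subseteq\mathcal F$, is the least one closed under two rules:

1. $A\triangleright S$ whenever $A\in S$.
2. For each move $\Gamma\leadsto\Gamma_1,\dots,\Gamma_r$ and context $C$, infer $C[\Gamma]\triangleright S$ from the side premises of the move and the *main premises* $C[\Gamma_i]\triangleright S$, $1\le i\le r$.

Put $U_S=\{T\mid T\triangleright S\}$. Write $T\sqsubseteq T'$ if $T$ results from $T'$ by losses, that is, by deleting leaves and contracting their parents.

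**Lemma 3.**
1. *Each $U_S$ is upward closed under $\sqsubseteq$.*
2. *If $X\triangleright S'$, and $C[A]\triangleright S$ for all $A\in S'$, then $C[X]\triangleright S$.*

*Proof.* Loss moves give (1). For (2), replay the derivation of $X\triangleright S'$ inside $C$, leaving the derivations of side premises unchanged. ∎

Appendix A proves the following.

**Theorem 4.** *For $A,B\in\mathcal F$, we have $\Phi\vdash A\Rightarrow B$ in $\mathbf L$ if and only if $A\triangleright\{B\}$.*

## 4 Some HAck-complete problems

For a strictly increasing function $h$, the relativized fast-growing functions of [18] are

$$F_{h,0}=h,\qquad F_{h,\alpha+1}(x)=F_{h,\alpha}^{\,x+1}(x),\qquad F_{h,\lambda}(x)=F_{h,\lambda(x)}(x).$$

Here $\lambda(x)$ is the standard fundamental sequence. We omit $h$ when it is the successor function. HAck is the class of problems decidable in time $F_{\omega^\omega}(p(n))$ for some multiply recursive $p$. Completeness refers to multiply recursive reductions.

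The *norm* $N\alpha$ of an ordinal $\alpha<\varepsilon_0$ is the largest coefficient in its hereditary Cantor normal form.

**Theorem 5** (Schmitz [17, Section 3], [18, Sections 4–5]). *Let $h$ be elementary and strictly increasing, with $h(x)>x$.*
1. *If $\omega^{\omega^\omega}>\alpha_0>\dots>\alpha_L$, $x\ge1$, and $N\alpha_t\le h^t(x)$ for all $t$, then $L\le F_{h,\omega^\omega}(x)$.*
2. *$F_{h,\omega^\omega}(x)$ is computable in time elementary in its value. Every problem decidable in time $e_1(F_{h,\omega^\omega}(e_2(n)))$, with $e_1,e_2$ elementary, is in HAck.*

A *lossy channel machine* is a nondeterministic finite automaton with one queue. A transition writes a letter, reads a letter, or is idle. Stored letters may vanish at any time. A *lossy two-stack machine* is defined likewise, with pushes and pops on stacks $0$ and $1$. *Reachability* asks whether a state $q_f$ can be reached from a state $q_0$ with empty storage.

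**Theorem 6** (Chambart and Schnoebelen [5]; see [18, Section 6]). *Reachability for lossy channel machines is HAck-complete.*

**Corollary 7.** *Reachability for lossy two-stack machines is HAck-hard.*

*Proof.* First push a marker $\#$ on each stack. Represent the queue by stack 1 from top to bottom, followed by stack 0 from bottom to top, ignoring markers. Writing pushes on stack 0, and reading pops from stack 1. At each state allow the following routine:

1. Pop $\#$ from stack 1 and push it back.
2. Move any number of ordinary letters from stack 0 to stack 1.
3. Pop $\#$ from stack 0 and push it back.

A marker can be popped only when nothing is left above it. So a completed routine changes the represented queue only by losses. Conversely, when stack 1 holds only its marker, the routine can refill it without loss. ∎

## 5 Membership in HAck

We first prove the replacement property. We then reduce membership to a bound on the minimal trees of the sets $U_S$, and finally prove that bound.

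### 5.1 Replacing a sibling by trees of the same type

The *type* of a tree is $\mathrm{tp}(T)=\{S\subseteq\mathcal F\mid T\triangleright S\}$. By Lemma 3(1), the type of a subtree is contained in the type of the whole tree. Write $X\preceq Y$ if $C[X]\triangleright S$ implies $C[Y]\triangleright S$ for all $C$ and $S$. This is a preorder that is compatible with contexts and contains $\sqsubseteq$.

For $G\subseteq\mathcal F$, call $X$ *$G$-bound* if $X\triangleright\mathcal F\setminus G$ fails. The two rules for $\triangleright$ give:

- **(B1)** A $G$-bound leaf belongs to $G$.
- **(B2)** If $D[\Gamma]$ is $G$-bound and $\Gamma\leadsto\Gamma_1,\dots,\Gamma_r$ is a move with derivable side premises, then some $D[\Gamma_i]$ is $G$-bound.

**Lemma 8.** *Let $G=\{B_1,\dots,B_j\}$ and let $X$ be $G$-bound. Then $P\preceq P'$ in each of these cases:*

- *(a) $P=X\circ Z$ and $P'=B_1\circ(B_2\circ\cdots(B_j\circ Z))$;*
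- *(b) $P=Z\circ X$ and $P'=((Z\circ B_j)\cdots\circ B_2)\circ B_1$;*
- *(c) $P=X$, and $P'$ is any tree with every member of $G$ among its leaves.*

*Proof.* We derive $C[P']\triangleright S$ by induction on the derivation of $C[P]\triangleright S$, simultaneously for all $C,S,X,Z$ and all three cases.

If $X$ is a leaf, then $X\in G$ by (B1), so $P\sqsubseteq P'$ and we are done. Assume that $X$ has at least two leaves. The derivation then ends with a move at some node $\nu$ of $C[P]$.

*Case 1: $\nu$ lies in $X$, possibly at its root.* By (B2), in some main premise $X$ has been replaced by a $G$-bound tree. The induction hypothesis for that premise gives $C[P']\triangleright S$, since $P'$ does not depend on $X$.

*Case 2: $\nu$ lies in $Z$, or the subtree at $\nu$ is disjoint from $P$.* The same move applies in $C[P']$ with the same side premises. The induction hypothesis supplies its main premises.

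*Case 3: the subtree at $\nu$ properly contains $X$.* This subtree contains $P$ and has at least three leaves, so the move is not local.

- Suppose the move is a call. Each side premise has the form $E[P]\triangleright\{B\}$, and the induction hypothesis gives $E[P']\triangleright\{B\}$. So the same call applies in $C[P']$, with the same main premise.
- Suppose it is a padding, or a loss or exchange strictly above the root of $P$. Then $P$ is either erased or kept intact. Make the same move in $C[P']$, using the induction hypothesis if $P$ is kept.
- Otherwise it is a loss or exchange at the root of $P$, in case (a) or (b). By symmetry consider (a). If the premise is $C[Z]\triangleright S$, use $Z\sqsubseteq P'$. If it is $C[X]\triangleright S$, use the induction hypothesis in case (c). If it is $C[Z\circ X]\triangleright S$, use the induction hypothesis in case (b), followed by $j$ exchanges. ∎

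From now on let $k=|\mathcal F|+1$.

**Theorem 9.** *If $\mathrm{tp}(X)\subseteq\mathrm{tp}(Y_i)$ for $i=1,\dots,k$, then for every $Z$,*

$$X\circ Z\preceq Y_1\circ(Y_2\circ\cdots(Y_k\circ Z))\qquad\text{and}\qquad Z\circ X\preceq((Z\circ Y_k)\cdots\circ Y_2)\circ Y_1 .$$

*Proof.* We treat the first claim; the second is symmetric. Assume $C[X\circ Z]\triangleright S$. For distinct $B_1,\dots,B_j\in\mathcal F$, let $T(B_1,\dots,B_j)$ be the tree $C[Y_1\circ\cdots(Y_k\circ Z)]$ with $Y_1,\dots,Y_j$ replaced by $B_1,\dots,B_j$. We show $T(B_1,\dots,B_j)\triangleright S$ by downward induction on $j\le|\mathcal F|$. The case $j=0$ is the claim.

Put $G=\{B_1,\dots,B_j\}$. If $X$ is $G$-bound, apply Lemmas 8(a) and 3(1). Otherwise $X\triangleright\mathcal F\setminus G$, and hence $Y_{j+1}\triangleright\mathcal F\setminus G$. By Lemma 3(2), it suffices to have $T(B_1,\dots,B_j,A)\triangleright S$ for all $A\in\mathcal F\setminus G$. This is the induction hypothesis, and it is vacuous when $j=|\mathcal F|$. ∎

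### 5.2 Critical trees

A tree is *critical for $S$* if it is $\sqsubseteq$-minimal in $U_S$. It is *critical* if it is critical for some $S$.

Consider families $V=(V_S)_{S\subseteq\mathcal F}$ of upward closed sets of trees. Call $V$ *$m$-generated* if each $V_S$ is the upward closure of a set of trees of size at most $m$. Call $V$ *stable* if it is closed under the rules for $\triangleright$, reading $T\triangleright S$ as $T\in V_S$. Thus $(U_S)$ is the least stable family.

**Lemma 10.** *An $m$-generated family is stable if it is closed under the rule instances whose conclusion has size at most $3m+2$.*

*Proof.* Consider an instance with conclusion $C[\Gamma]\triangleright S$ whose premises hold in $V$. For a loss, upward closure suffices.

Otherwise there are at most three premises. In each, choose at most $m$ leaves that span a tree in the relevant member of $V$. Mark every leaf of $C[\Gamma]$ from which a chosen leaf is inherited. In addition, mark all leaves of $\Gamma$ for a local move, one leaf in each child of $\Gamma$ for an exchange, and one leaf of $\Gamma$ in the other cases.

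Deleting the unmarked leaves gives a tree $C'[\Gamma']$ of size at most $3m+2$, to which the same move applies. Its premises contain the chosen trees, so they hold in $V$. Hence $C'[\Gamma']\in V_S$, and so $C[\Gamma]\in V_S$. ∎

**Corollary 11.** *If no critical tree has size in the interval $(m,3m+2]$, then all critical trees have size at most $m$.*

*Proof.* Let $V_S\subseteq U_S$ be generated by the members of $U_S$ of size at most $m$. By assumption, $V_S$ and $U_S$ agree on trees of size at most $3m+2$. So $V$ is stable by Lemma 10, and therefore $V_S=U_S$ for all $S$. ∎

### 5.3 Bounding the critical trees

A *letter* is a pair of a set $\tau\subseteq\mathcal P(\mathcal F)$ and a side, left or right. Let $K$ be the number of letters. The *word* of a context lists the type and side of each sibling along the path from the root to the hole. The size of a context is its number of leaves other than the hole.

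We use two kinds of *slots*.

- A tree slot $\langle\tau\rangle$ is filled by any tree of type $\tau$. Its *level* is $|\tau|(K+1)$.
- A context slot $\langle\Lambda\rangle$, where $\Lambda$ is a non-empty set of letters, is filled by any context whose word is in $\Lambda^*$. Its level is $\mu(K+1)+|\Lambda|$, where $\mu$ is the largest cardinality of a set $\tau$ occurring in $\Lambda$.

A *pattern* is a term built from leaves in $\mathcal F$, the operation $\circ$, tree slots as constants, and context slots as unary symbols. A *context pattern* also has one hole. An *instance* is obtained by filling each slot occurrence independently. The size of a pattern is its number of symbols.

For trees, write $X\prec Y$ if $X\preceq Y'$ for some $Y'$ obtained from $Y$ by deleting at least one leaf. For contexts, write $D\prec E$ if some $E'$, obtained from $E$ by deleting at least one leaf, satisfies $D[Z]\preceq E'[Z]$ for all $Z$.

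**Lemma 12.** *Let $f$ and $f'$ fill the same slot, and let $f$ have size at most $m$, where $m\ge1$. Then either $f\prec f'$, or $f'$ is an instance of a pattern or context pattern of size at most $2^{2km+3}$ whose slots all have smaller level.*

*Proof.* *Context slots.* Let the slot be $\langle\Lambda\rangle$, and let $a_1\cdots a_r$ be the word of $f$, so that $r\le m$. Pick any $b\in\Lambda$ and put

$$u=u_1\cdots u_\ell=a_1^k\cdots a_r^k\,b .$$

Suppose $u$ is a subsequence of the word of $f'$. Keep only the siblings that match $a_1^k\cdots a_r^k$. This deletes at least one sibling, and $r$ applications of Theorem 9 give $f\prec f'$.

Otherwise, greedy matching factors the word of $f'$ as $w_1u_1w_2\cdots u_{j-1}w_j$, with $j\le\ell\le km+1$ and $w_i\in(\Lambda\setminus\{u_i\})^*$. Describe each non-empty $w_i$ by the slot $\langle\Lambda\setminus\{u_i\}\rangle$. Describe the sibling at each displayed $u_i$ by the tree slot of its type. All these slots have smaller level, and the context pattern has size at most $3\ell+1$.

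*Tree slots.* Let the slot be $\langle\tau\rangle$. Call a node of $f'$ *full* if its subtree has type $\tau$. The root is full, ancestors of full nodes are full, and all other nodes have types properly contained in $\tau$. A *fork* is a node with two full children. Put $d=km$.

Suppose some branch of $f'$ contains $2d$ forks. At $d$ of them it turns the same way, say right. Then

$$Y_1\circ(Y_2\circ\cdots(Y_d\circ Y))\sqsubseteq f'$$

for trees $Y_1,\dots,Y_d,Y$ of type $\tau$. Following the rightmost branch of $f$, write $f=X_1\circ\cdots(X_r\circ A)$ with $r<m$. We have $\mathrm{tp}(X_i)\subseteq\tau$ and $\{A\}\in\tau$. Theorem 9 and Lemma 3(2) give

$$f\preceq Y_1\circ\cdots(Y_{kr}\circ Y).$$

Since $kr<d$, it follows that $f\prec f'$. If the branch turns left, use the leftmost branch of $f$.

Otherwise $f'$ has fewer than $2^{2d}$ forks. Its full nodes then comprise:

- the forks;
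- at most $2^{2d}$ nodes without a full child;
- at most $2\cdot2^{2d}$ maximal chains of nodes with exactly one full child.

A node without a full child is a leaf, or is described by $\langle\sigma\rangle\circ\langle\sigma'\rangle$ with $\sigma,\sigma'\subsetneq\tau$. A chain is described by $\langle\Lambda_\tau\rangle$, where $\Lambda_\tau$ consists of the letters whose first component is properly contained in $\tau$. This slot has level at most $(|\tau|-1)(K+1)+K<|\tau|(K+1)$. The resulting pattern has size at most $6\cdot2^{2d}$. ∎

**Theorem 13.** *There are elementary functions $h$ and $e$, independent of the instance, such that every critical tree has size at most $2\cdot3^{\ell}$, where $\ell=F_{h,\omega^\omega}(e(|\mathcal F|))$.*

*Proof.* Put $m_t=2\cdot3^t-1$, so that $m_{t+1}=3m_t+2$. Suppose that for every $t<L$ there is a tree $T_t$, critical for some $S_t$, with $m_t<|T_t|\le m_{t+1}$. By Corollary 11, it suffices to show $L\le\ell$.

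*Covering the sequence.* We construct finite sets $\mathcal C_0,\dots,\mathcal C_L$ of pairs $(\pi,S)$, with $\pi$ a pattern and $S\subseteq\mathcal F$. They satisfy:

> For $t\le s<L$, the tree $T_s$ is an instance of some $\pi$ with $(\pi,S_s)\in\mathcal C_t$.

Let $\mathcal C_0$ consist of all pairs $(\langle\tau\rangle,S)$. Given $\mathcal C_t$, choose $(\pi,S_t)\in\mathcal C_t$ such that $T_t$ is an instance of $\pi$, and remove this pair. Then add every pair $(\pi',S_t)$ in which $\pi'$ results from $\pi$ by replacing one slot occurrence. The replacement may be any pattern or context pattern, as appropriate, of size at most $2^{2km_{t+1}+3}$ whose slots have smaller level. This defines $\mathcal C_{t+1}$.

To check the invariant, let $s>t$ be such that $S_s=S_t$ and $T_s$ is an instance of $\pi$. Since $T_s\ne T_t$, the pattern $\pi$ has a slot. Fix fillings of $\pi$ that yield $T_t$ and $T_s$.

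Suppose that at every slot the filling $f$ for $T_t$ and the filling $f'$ for $T_s$ satisfied $f\prec f'$. Replacing the fillings one at a time would give $T_t\preceq T'$ for a tree $T'$ obtained from $T_s$ by deleting at least one leaf. Then $T'\in U_{S_s}$, contradicting the minimality of $T_s$. So $f\prec f'$ fails at some slot. By Lemma 12, $T_s$ is an instance of one of the added patterns.

*Ranking the covers.* Using natural sums, define

$$\gamma(\pi)=\bigoplus_{\text{slot occurrences }\sigma\text{ of }\pi}\omega^{\mathrm{level}(\sigma)}<\omega^\omega,\qquad \alpha_t=\bigoplus_{(\pi,S)\in\mathcal C_t}\omega^{\gamma(\pi)}<\omega^{\omega^\omega}.$$

Every added pattern satisfies $\gamma(\pi')<\gamma(\pi)$, so $\alpha_{t+1}<\alpha_t$.

Choose an elementary $e$ such that $x=e(|\mathcal F|)$ bounds $k$, all levels, the number of symbols available in patterns, and $|\mathcal C_0|$. Let $z_t$ be the maximum of $x$, $m_t$, $|\mathcal C_t|$ and the sizes of the patterns in $\mathcal C_t$. Then $z_0=x$ and $N\alpha_t\le z_t$.

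The patterns added at step $t$ have size at most $z_t+2^{2z_t(3z_t+2)+3}$, and are written with at most $z_t$ different symbols. Hence $z_{t+1}\le h(z_t)$ for a fixed, strictly increasing elementary $h$. Theorem 5(1) now gives $L\le F_{h,\omega^\omega}(x)$. ∎

**Corollary 14.** *Deducibility in $\mathbf{FNL_w}$ and in $\mathbf{FNL_{ew}}$ is in HAck.*

*Proof.* Compute the bound $m$ of Theorem 13. The least stable family $(U_S)$ is $m$-generated. Therefore $A\triangleright\{B\}$ holds exactly when $A\in V_{\{B\}}$ for every stable $m$-generated family $V$.

Enumerate the $m$-generated families by their generators, and test their stability using Lemma 10. This takes time elementary in $m$ and the size of the instance. Conclude by Theorems 4 and 5(2). ∎

## 6 HAck-hardness

We encode lossy channel machines with $\{\backslash,\vee\}$ and lossy two-stack machines with $\{\cdot,\vee\}$. One argument covers both encodings.

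Assume $q_0\ne q_f$. Replace each transition by a path of four transitions, three of them idle. We may then assume the following:

- The states are partitioned into classes $Q_j$, $j\in\mathbb Z/4$, with $q_0,q_f\in Q_0$.
- Every transition leads from some $Q_j$ to $Q_{j+1}$.
- Writes and operations on stack 0 enter even classes.
- Reads and operations on stack 1 enter odd classes.

Add an isolated state $p_0$ to $Q_3$. Our propositional variables are the storage letters, the states, a *check* $c_q$ for each state $q$, and a further variable $g$. States and checks are called *tokens*.

For $w=a_1\cdots a_r$, put $w*Z=a_r\circ(\cdots(a_1\circ Z))$. Consider a configuration with state $q\in Q_j$, and take any $p\in Q_{j-1}$. Let $s$ be whichever of $p,q$ lies in an even class, and let $t$ be the other. The following tree is a *code* of the configuration:

$$s\circ(w*t)\quad\text{for queue }w,\qquad\qquad (w_0*s)\circ(w_1*t)\quad\text{for stacks }w_0,w_1 .$$

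The head of the queue, or the top of a stack, is the first letter of its word.

In the sequents below, $x\circ y\Rightarrow B$ abbreviates $y\Rightarrow x\backslash B$ for channel machines and $x\cdot y\Rightarrow B$ for stack machines. For each transition from $q\in Q_j$ to $q'$, and each $p\in Q_{j-1}$, put $H=q'\vee c_q$ and include the corresponding sequent in $\Phi$:

| Operation | Sequent |
|---|---|
| idle | $p\Rightarrow H$ |
| read or pop $a$ | $a\circ p\Rightarrow H$ |
| push $a$ | $p\Rightarrow a\cdot H$ |
| write $a$ | $a\backslash(H\backslash g)\Rightarrow p\backslash g$ |

Also include $q_f\Rightarrow g$ and, for every state $q$, the sequents $q\circ c_q\Rightarrow g$ and $c_q\circ q\Rightarrow g$. Thus the older token $p$ advances to $q'$, while the disjunct $c_q$ tests that the other token is $q$.

**Theorem 15.** *If $q_f$ is reachable, then $\Phi\vdash q_0\circ p_0\Rightarrow g$ in $\mathbf{FNL_w}$. If it is not, then this deduction fails even in $\mathbf{FNL_{ew}}$.*

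*Proof.* *Suppose $q_f$ is reachable.* Fix a valuation satisfying $\Phi$, and identify trees with their values. We show, by induction on the length of a run to $q_f$, that every code $T$ of its first configuration satisfies $T\le g$. The empty run and loss steps follow from $x\cdot y\le x\wedge y$.

Suppose the run starts with a transition from $q$ to $q'$, and $T$ has tokens $p,q$. Let $T'[q']$ be the code of the next configuration with tokens $q,q'$. By induction, $T'[q']\le g$. Deleting all letters from $T'[c_q]$ leaves $q\circ c_q$ or $c_q\circ q$, so $T'[c_q]\le g$. Hence $T'[H]\le g$.

For every operation except a write, the sequent in the table gives $T\le T'[H]$. For a write, $T=p\circ Z$ and $T'[H]=H\circ(a\circ Z)$. Then $Z\le a\backslash(H\backslash g)\le p\backslash g$, so $T\le g$. Theorem 1 gives the first claim.

*Suppose $q_f$ is not reachable.* Let $M$ be the free commutative groupoid with unit $\varepsilon$ on the letters and tokens. Call $x\in M$ *rejected* if $q_f$ does not occur in $x$ and one of the following holds:

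- **(R1)** $x$ has at most one token occurrence.
- **(R2)** $x$ has exactly two token occurrences, at least one is a check, and they are not $r$ and $c_r$ for any state $r$.
- **(R3)** $x$ is a code of a reachable configuration.

Deleting leaves preserves rejection. Indeed, deleting a token leads to (R1), and deleting a letter from a code is a loss step.

Let $U$ be the set of non-rejected elements. Lemma 2 applies with $e=\varepsilon$ and $\mathcal U=\{U\}$, and yields an $\mathbf{FNL_{ew}}$-algebra. Put $v(g)=U$, and $v(y)=\mathrm{cl}\{y\}$ for letters and tokens $y$. The element $q_0\circ p_0$ is rejected, so $v$ does not satisfy $q_0\circ p_0\Rightarrow g$.

It remains to check that $v$ satisfies $\Phi$. The elements $q_f$, $q\circ c_q$ and $c_q\circ q$ lie in $U$, which handles the sequents outside the table. We have $v(H)=\mathrm{cl}\{q',c_q\}$. By Lemma 2, the sequents in the table amount to the following statement:

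> If $x$ is rejected, then $x'[q']$ or $x'[c_q]$ is rejected.

Here $x$ and $x'$ are as follows, for an arbitrary context $C$ and an arbitrary $z\in M$.

| Operation | $x$ | $x'$ |
|---|---|---|
| idle | $C[p]$ | $C[\square]$ |
| read or pop $a$ | $C[a\circ p]$ | $C[\square]$ |
| push $a$ | $C[p]$ | $C[a\circ\square]$ |
| write $a$ | $p\circ z$ | $\square\circ(a\circ z)$ |

Let $x$ be rejected. It has at most one token besides the displayed $p$. If there is none, or if it differs from $q$, then $x'[c_q]$ is rejected by (R1) or (R2).

Otherwise the tokens of $x$ are the two states $p$ and $q$, so $x$ is a code of a reachable configuration. Its state is $q$, since $p\in Q_{j-1}$, $q\in Q_j$, and $j-1\not\equiv j+1\pmod 4$. The parity convention puts $p$ on the side where the transition operates.

For a read or pop, the subterm $a\circ p$ shows that $a$ is the head or top letter, so the transition is enabled. For a write, $z$ is the part $w*t$ of the code. In all four cases, $x'[q']$ is a code of the successor configuration. That configuration is reachable, so $q'\ne q_f$, and $x'[q']$ is rejected by (R3). ∎

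Both reductions run in polynomial time, and mirroring the channel encoding replaces $\backslash$ by $/$. Theorem 6, Corollaries 7 and 14, and Theorem 15 give the main result.

**Corollary 16.** *Deducibility in $\mathbf{FNL_w}$ and deducibility in $\mathbf{FNL_{ew}}$ are HAck-complete. So is deducibility in every fragment of either logic that contains $\vee$ and at least one of $\cdot$, $\backslash$, $/$.*

## 7 Concluding remarks

Table 1 shows the resulting classification.

**Table 1.** Deducibility in the basic substructural logics (e: exchange, c: contraction, w: weakening).

| Rules | Associative | Non-associative |
|---|---|---|
| none | undecidable [2] | undecidable [6] |
| e | undecidable [15] | undecidable [6] |
| c | undecidable [7] | undecidable [6] |
| ec | Ackermann-complete [14, 23] | undecidable [6] |
| w | HAck-complete [12] | **HAck-complete** (Corollary 16) |
| ew | Tower-complete [22] | **HAck-complete** (Corollary 16) |
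| cw, ecw | PSpace-complete [21] | PSpace-complete [21] |

**The role of disjunction.** Tanaka's Tower bound holds already for pure implication, whereas our encodings rely on disjunction. This agrees with what is known without weakening. There, the multiplicative non-associative calculus has a polynomial-time deducibility problem [3], and the distributive calculus has an ExpTime-complete one [20].

**Other structural rules.** Lemma 8 uses the fact that no move rebrackets a tree. Our upper bound therefore does not cover weak forms of associativity. We do not know whether such a rule can raise deducibility with weakening to $\mathbf F_{\varepsilon_0}$.

## References

1. W. J. Blok and C. J. van Alten. On the finite embeddability property for residuated ordered groupoids. *Trans. Amer. Math. Soc.* 357, 2005.
2. W. Buszkowski. Some decision problems in the theory of syntactic categories. *Z. Math. Logik Grundlagen Math.* 28, 1982.
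3. W. Buszkowski. Lambek calculus with nonlogical axioms. In *Language and Grammar*, CSLI, 2005.
4. W. Buszkowski and M. Farulewski. Nonassociative Lambek calculus with additives and context-free languages. In *Languages: From Formal to Natural*, LNCS 5533, 2009.
5. P. Chambart and Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. *LICS*, 2008.
6. K. Chvalovský. Undecidability of consequence relation in full non-associative Lambek calculus. *J. Symb. Log.* 80, 2015.
7. K. Chvalovský and R. Horčík. Full Lambek calculus with contraction is undecidable. *J. Symb. Log.* 81, 2016.
8. J. Lambek. On the calculus of syntactic types. In *Structure of Language and its Mathematical Aspects*, AMS, 1961.
9. N. Galatos, V. Greati, R. Ramanayake and G. St. John. Complexities of well-quasi-ordered substructural logics. arXiv:2504.21674, 2025.
10. N. Galatos and P. Jipsen. Residuated frames with applications to decidability. *Trans. Amer. Math. Soc.* 365, 2013.
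11. N. Galatos and H. Ono. Cut elimination and strong separation for substructural logics: an algebraic approach. *Ann. Pure Appl. Logic* 161, 2010.
12. V. Greati and R. Ramanayake. Deducibility in the full Lambek calculus with weakening is HAck-complete. arXiv:2406.15626, 2024.
13. O. Laurent. Around classical and intuitionistic linear logics. *LICS*, 2018.
14. R. Lazić and S. Schmitz. Nonelementary complexities for branching VASS, MELL, and extensions. *ACM Trans. Comput. Log.* 16, 2015.
15. P. Lincoln, J. Mitchell, A. Scedrov and N. Shankar. Decision problems for propositional linear logic. *Ann. Pure Appl. Logic* 56, 1992.
16. D. Schmidt. *Well-Partial Orderings and their Maximal Order Types*. Habilitationsschrift, Heidelberg, 1979.
17. S. Schmitz. Complexity bounds for ordinal-based termination. *Reachability Problems*, LNCS 8762, 2014.
18. S. Schmitz. Complexity hierarchies beyond elementary. *ACM Trans. Comput. Theory* 8, 2016.
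19. S. Schmitz and Ph. Schnoebelen. Multiply-recursive upper bounds with Higman's lemma. *ICALP*, 2011.
20. D. Shkatov and C. J. van Alten. Complexity of the universal theory of bounded residuated distributive lattice-ordered groupoids. arXiv:1910.05556, 2019.
21. R. Statman. Intuitionistic propositional logic is polynomial-space complete. *Theoret. Comput. Sci.* 9, 1979.
22. H. Tanaka. Tower-complete problems in contraction-free substructural logics. arXiv preprint, 2022; *CSL*, 2023.
23. A. Urquhart. The complexity of decision procedures in relevance logic II. *J. Symb. Log.* 64, 1999.

## A Proof of Theorem 4

*If.* Fix a valuation $v$ in an $\mathbf L$-algebra that satisfies $\Phi$, and read $\circ$ as $\cdot$. We show by induction on derivations that $T\triangleright S$ implies $v(T)\le\bigvee v(S)$.

Every move $\Gamma\leadsto\Gamma_1,\dots,\Gamma_r$ satisfies $v(\Gamma)\le\bigvee_i v(\Gamma_i)$. For calls, this uses the induction hypothesis for the side premises. Contexts preserve finite joins, including the empty join, so the induction goes through. Theorem 1 gives $\Phi\vdash A\Rightarrow B$.

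*Only if.* Apply Lemma 2 to the groupoid of trees, with $e$ the leaf $1$ and $\mathcal U=\{U_S\mid S\subseteq\mathcal F\}$. Loss gives (W), padding gives (I), and exchange gives commutativity when it is present. We obtain an $\mathbf L$-algebra.

For $A\in\mathcal F$ put $[A]=U_{\{A\}}$. This set is closed and contains $A$, so Lemma 3(2) gives $[A]=\mathrm{cl}\{A\}$. For formulas in $\mathcal F$ we have:

- $[1]$ is the set of all trees, by the moves $T\leadsto1\circ T\leadsto1$.
- $[\bot]=\mathrm{cl}\,\emptyset$, by the move from $\bot$.
- $[A\wedge B]=[A]\cap[B]$, by the local moves and the call for $\wedge$.
- $[A\vee B]=\mathrm{cl}\{A,B\}=[A]\vee[B]$, by the local moves for $\vee$.
- $[A\cdot B]=\mathrm{cl}\{A\circ B\}=[A]\cdot[B]$, by the local moves for $\cdot$ and Lemma 2.
- $[A\backslash B]=\{T\mid A\circ T\in[B]\}=[A]\backslash[B]$. In the first equality, the local move for $\backslash$ and Lemma 3(2) give $\subseteq$, and the call gives $\supseteq$. The second equality is Lemma 2. The case of $/$ is symmetric.

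Hence the valuation $v(p)=[p]$ satisfies $v(A)=[A]$ throughout $\mathcal F$. It satisfies $\Phi$, because every hypothesis is a local move. If $\Phi\vdash A\Rightarrow B$, then Theorem 1 gives $A\in[A]\subseteq[B]$, that is, $A\triangleright\{B\}$. ∎
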